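\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\numberwithin{equation}{section}

\title{From a Keller-Segel model to the incompressible degenerate Cahn-Hilliard equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
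We consider the generalized Keller-Segel system that Elbar, Perthame and Poulain used to relax the degenerate Cahn-Hilliard equation with growth and pressure law $n^\gamma$. We let the relaxation parameter vanish while $\gamma$ converges in $(1,\infty]$, in any dimension and with no relation between the two parameters. For a finite exponent, the chemical potential and the flux converge strongly, the growth term is identified, and the limit satisfies the energy equality. For an infinite exponent, we obtain the incompressible Cahn-Hilliard equation without viscosity and its complementarity relation. In this case the growth term is identified in the saturated zone if the growth rate is nonincreasing for positive pressures, and more generally under a spectral condition. The main tool is an inequality of Bernis type for the linear mobility, which is uniform in both parameters.
\end{abstract}

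\noindent\textit{Mathematics Subject Classification.} 35B25; 35B45; 35K65; 35Q92; 35R35\\
\textit{Keywords and phrases.} Degenerate Cahn-Hilliard equation; Keller-Segel system; Incompressible limit; Complementarity relation; Bernis inequality; Energy equality

\section{Introduction}

The incompressible limit turns a density model of a growing tissue into a free boundary problem. With surface tension the density solves a degenerate equation of fourth order, and the usual estimates on the pressure are no longer available. Our purpose is to carry out this limit, starting from the Generalized Keller-Segel (GKS) system of Elbar, Perthame and Poulain~\cite{EPP},
\begin{equation}\label{GKS}
\p_t n-\Div(n\nabla\mu)=nG(\mu),\qquad
\mu=p-\delta\Delta w,\qquad p=w^\gamma,\qquad n=w+\frac{\sigma}{\delta}\mu .
\end{equation}
It is set in $(0,\infty)\times\Omega$, where $\Omega\subset\R^d$ is smooth, bounded and connected, with $n\,\p_\nu\mu=\p_\nu w=0$ on $\p\Omega$. Here $n$ is the cell density, $p$ the pressure, $\mu$ the chemical potential and $G$ the growth rate. The parameters $\sigma$ and $\delta$ measure viscosity and surface tension. For $\sigma=0$ one finds the Degenerate Cahn-Hilliard (DCH) equation
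\begin{equation}\label{DCH}
\p_t n-\Div(n\nabla\mu)=nG(\mu),\qquad \mu=n^\gamma-\delta\Delta n .
\end{equation}
If moreover $\gamma=\infty$, one expects the incompressible system
\begin{equation}\label{ICH}
\p_t n-\Div(n\nabla\mu)=nG(\mu),\quad \mu=p-\delta\Delta n,\quad 0\le n\le1,\quad p\ge0,\quad p(1-n)=0,
\end{equation}
together with the complementarity relation
\begin{equation}\label{compl}
-\Delta\mu=G(\mu)\quad\text{in }\{n=1\}.
\end{equation}

The main theorem of~\cite{EPP} gives the limit $\sigma\to0$ for fixed $\gamma$, and identifies the growth term when $d\le4$. The same paper obtains the limit $\gamma\to\infty$ for fixed $\sigma>0$. Its estimates do not reach the case $\sigma=0$, $\gamma=\infty$, for which \eqref{compl} is derived only formally. We prove two results, both in every dimension.
\begin{itemize}
\item For finite $\gamma$, solutions of \eqref{GKS} converge to a solution of \eqref{DCH}, growth term included. Both $\mu$ and $\sqrt n\,\nabla\mu$ converge strongly in $L^2$, and the limit satisfies the energy equality (Theorem~\ref{thm:DCH}).
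\item When $\sigma\to0$ and $\gamma\to\infty$, jointly or one after the other, they converge to a solution of \eqref{ICH}--\eqref{compl} as long as the tissue does not fill $\Omega$ (Theorem~\ref{thm:IL} and Corollary~\ref{cor}). One step needs a further assumption, namely the identification of the growth term in $\{n=1\}$. It suffices that $G$ be nonincreasing on $[0,\infty)$, which is the usual form of contact inhibition.
\end{itemize}

The parameter $\delta>0$ is fixed. After rescaling $x$, $t$, $\sigma$ and $G$, we take $\delta=1$. We assume $0<\sigma\le1$, $\gamma>1$ and
\begin{equation}\label{ass}
n(0)=n^0\in H^1(\Omega),\quad 0\le n^0\le1,\qquad
G\in C(\R)\cap L^\infty(\R),\quad \sup_{\mu\in\R}\,\mu G(\mu)<\infty .
\end{equation}
We write $\Omega_T=(0,T)\times\Omega$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. An equation $\p_tn=\Div J+f$ is always understood with zero flux, that is, against test functions which need not vanish on $\p\Omega$.

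A \emph{weak solution} of \eqref{GKS} is a function $n\ge0$, in $L^\infty(\Omega_T)\cap L^2(0,T;H^1)$ for all $T$, which solves the first equation in this sense. Here $\mu=(n-w)/\sigma$, and $w(t)$ solves the Neumann problem $-\sigma\Delta w+\sigma w_+^\gamma+w=n(t)$. By the maximum principle and elliptic regularity, $w$ is nonnegative and lies in $L^\infty(0,T;W^{2,q})$ for all $q<\infty$. Hence $\mu$, $p$ and $\Delta w=p-\mu$ lie in $L^\infty(\Omega_T)\cap L^2(0,T;H^1)$. Such solutions are built in~\cite[Theorem~4.4 and Proposition~3.1]{EPP} for small $\sigma$ when $(1+|\mu|)G(\mu)$ is bounded, a particular case of \eqref{ass}. Our theorems apply to any sequence of weak solutions.

The energies of the relaxed system and of the limit systems are
\[
\E_{\sigma,\gamma}[n]=\int_\Omega\frac{|\nabla w|^2}{2}+\frac{w^{\gamma+1}}{\gamma+1}+\frac{\sigma\mu^2}{2},\qquad
\E[n]=\int_\Omega\frac{|\nabla n|^2}{2}+\frac{n^{\gamma+1}}{\gamma+1},
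\]
where the last term of $\E$ is omitted if $\gamma=\infty$. The entropy density is $H(s)=s\log s-s$.

\paragraph{Previous works on tissue models.}
Without surface tension, the incompressible limit is due to Perthame, Quir\'os and V\'azquez~\cite{PQV} for Darcy's law, and to Perthame and Vauchelet~\cite{PV} for Brinkman's law. The passage from the second law to the first is studied in~\cite{DDMS}, and jointly with the incompressible limit in~\cite{DJK}. Weak solutions of the DCH equation go back to Elliott and Garcke~\cite{EG}, and the relaxation to Perthame and Poulain~\cite{PP}.

After~\cite{EPP}, the closest works are the following two. Elbar, Perthame and Skrzeczkowski~\cite{EPS} obtain the incompressible limit without viscosity for radial stationary states, with a confining potential in place of growth. They show that $p$ jumps at the free boundary. Elbar, Perthame, Poiatti and Skrzeczkowski~\cite{EPPS} treat the evolution problem for $d\le3$ and the growth rate $p_H-p$, with $-\Delta n$ replaced by a fixed nonlocal operator. The equation is then of second order and $p$ is bounded in $L^2(0,T;H^1)$. Because of the jump, such a bound cannot be expected for \eqref{ICH}.

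We borrow two ideas from the second order theory. One is to compare the entropy identities before and after the limit, as in~\cite{DDMS}. The other is to deduce the strong convergence of the pressure gradient from an energy equality, as in~\cite{LX,David,EPPS}. For our equation the difficulty is to prove that equality in the presence of vacuum.

To do so we use an estimate related to the inequalities of Bernis~\cite{Bernis} for thin films. These control derivatives of $w$ by $\int w^m|\nabla\Delta w|^2$ when $d=1$ and $\frac12<m<3$. Gr\"un~\cite{Grun} extended them to convex domains in higher dimension for $2-\sqrt{8/(8+d)}<m<3$; see~\cite{LN} for non-Newtonian versions. Gr\"un's range excludes our exponent $m=1$. We reach it by combining a nonlinear test function with the Calder\'on-Zygmund estimate and an inequality of Lions and Villani~\cite{LV}.

\paragraph{Contents of the paper.}
Section~\ref{sec:DCH} contains the uniform estimates, the energy equality and the limit towards \eqref{DCH}. Its propositions also cover $\gamma\to\infty$. Section~\ref{sec:IL} completes the incompressible limit and states what remains open. A classical chain rule is recalled in the appendix.

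\section{From the GKS to the DCH system in any dimension ($\sigma\to0$)}\label{sec:DCH}

In the limit, $\mu$ has a gradient only away from the vacuum. For $0\le n\in H^1$ and $\mu\in L^2$, we write $\sqrt n\,\nabla\mu=Y$ if $Y\in L^2$ vanishes on $\{n=0\}$ and
\begin{equation}\label{defY}
\nabla(n\mu)=\sqrt n\,Y+\mu\nabla n\quad\text{in the sense of distributions.}
\end{equation}
We then set $n\nabla\mu=\sqrt n\,Y$ and $n|\nabla\mu|^2=|Y|^2$, and we put $\nabla\mu=Y/\sqrt n$ on $\{n>0\}$. For $w\ge0$ we use the notation
\[
Q[w]=\frac{|\nabla w|^2}{w}\,\one_{\{w>0\}} .
\]

\begin{thm}[Convergence to the DCH equation]\label{thm:DCH}
Let $d\ge1$ and assume \eqref{ass}. Let $(n_k,w_k,\mu_k)$ be weak solutions of \eqref{GKS} with $\sigma_k\to0$ and $\gamma_k\to\gamma\in(1,\infty)$. Along a subsequence, for all $T>0$,
\begin{gather}
n_k\to n\ \text{ in } C([0,T];L^2)\cap L^2(0,T;H^1),\qquad w_k\to n\ \text{ in }L^2(0,T;H^2),\label{convn}\\
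\mu_k\to\mu,\qquad \sqrt{n_k}\,\nabla\mu_k\to\sqrt n\,\nabla\mu\qquad\text{strongly in }L^2(\Omega_T).\notag
\end{gather}
The limit satisfies
\begin{equation}\label{reg}
0\le n\in L^\infty(0,T;H^1)\cap L^3(0,T;W^{2,3}),\qquad \p_\nu n=0,\qquad Q[n]\in L^3(\Omega_T),
\end{equation}
and solves \eqref{DCH} with $n(0)=n^0$, the relation $\mu=n^\gamma-\Delta n$ holding a.e. For a.e. $t>0$,
\begin{equation}\label{EE}
\E[n(t)]+\int_{\Omega_t}n|\nabla\mu|^2=\E[n^0]+\int_{\Omega_t}n\mu G(\mu).
\end{equation}
\end{thm}

By \eqref{defY}, we have $-\int_\Omega n\nabla\mu\cdot\nabla\varphi=\int_\Omega\mu(\nabla n\cdot\nabla\varphi+n\Delta\varphi)$ for $\varphi\in W^{2,\infty}$ with $\p_\nu\varphi=0$. So the weak formulation obtained in~\cite[Theorem~2.1]{EPP} for $d\le4$ holds in every dimension.

\subsection{A priori estimates}

Let $(n,w,\mu)$ be a weak solution of \eqref{GKS}, and set $D(t)=\int_\Omega n|\nabla\mu|^2$. Unless stated otherwise, constants depend only on $\Omega$, $T$, $G$ and $n^0$. The first estimates are those of~\cite{PP,EPP}. We need them as identities valid for all weak solutions.

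\begin{proposition}[Energy and entropy]\label{prop:basic}
For all $T>0$,
\begin{gather}
\E_{\sigma,\gamma}[n(T)]+\int_0^TD=\E_{\sigma,\gamma}[n^0]+\int_{\Omega_T}n\mu G(\mu),\qquad \E_{\sigma,\gamma}[n^0]\le\int_\Omega\frac{|\nabla n^0|^2}{2}+\frac{(n^0)^{\gamma+1}}{\gamma+1},\label{energy}\\
\int_{\Omega_T}\sigma|\nabla\mu|^2+|\Delta w|^2-p\Delta w=\int_\Omega H(n^0)-H(n(T))+\int_{\Omega_T}G(\mu)\,n\log n .\label{entropy}
\end{gather}
Moreover $-\int_\Omega p\Delta w\ge0$, $\int_\Omega w\le\int_\Omega n$, and
\begin{equation}\label{bounds}
\sup_{t\le T}\Big(\|n\|_2^2+\|w\|_{H^1}^2+\sigma\|\mu\|_2^2+\int_\Omega\frac{w^{\gamma+1}}{\gamma+1}\Big)+\int_0^TD+\sigma\int_{\Omega_T}|\nabla\mu|^2\le C.
\end{equation}
\end{proposition}

\begin{proof}
The function $w$ is the minimizer in
\[
\E_{\sigma,\gamma}[n]=\min_v\int_\Omega\frac{|\nabla v|^2}{2}+\frac{v_+^{\gamma+1}}{\gamma+1}+\frac{|n-v|^2}{2\sigma}.
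\]
The choice $v=n^0$ bounds the initial energy. As a Moreau envelope, $\E_{\sigma,\gamma}$ is convex and $C^1$ on $L^2$, with gradient $\mu$. Thus
\[
\E_{\sigma,\gamma}[n(t+h)]-\E_{\sigma,\gamma}[n(t)]\ge\int_\Omega\mu(t)\big(n(t+h)-n(t)\big).
\]
We divide by $h$, integrate in time, and let $h\to0$ from both sides. Since $\mu\in L^2(0,T;H^1)$, $\p_tn\in L^2(0,T;(H^1)')$ and $n\in C([0,T];L^2)$, this gives \eqref{energy}.

Next we apply Lemma~\ref{lem:chain} with $F=H(\cdot+\eps)$ and let $\eps\to0$. As $\nabla n=0$ a.e. on $\{n=0\}$, the right hand side of \eqref{entropy} equals $\int_{\Omega_T}\nabla n\cdot\nabla\mu$. This is the left hand side, because $n=w+\sigma\mu$ and $\mu=p-\Delta w$. Also $-\int_\Omega p\Delta w=\gamma\int_\Omega w^{\gamma-1}|\nabla w|^2\ge0$.

Finally $\int_\Omega n(t)\le e^{t\sup|G|}\int_\Omega n^0$ and $\int_\Omega w=\int_\Omega n-\sigma\int_\Omega p$. With \eqref{ass}, \eqref{energy} and the Poincar\'e inequality, this bounds all terms in \eqref{bounds} except the last. The last one is bounded by \eqref{entropy}, since $|n\log n|\le1+n^2$.
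\end{proof}

The next estimate is the key to the paper.

\begin{proposition}[Inequality of Bernis type]\label{prop:Bernis}
There is a constant $C$, depending only on $\Omega$, such that for a.e. $t$
\begin{equation}\label{Bernis}
\int_\Omega|D^2w|^3+Q[w]^3+(p^2+\mu^2)\,Q[w]\le C\int_\Omega n|\nabla\mu|^2 .
\end{equation}
\end{proposition}

\begin{proof}
We fix a time at which $n\in H^1$, and write $Q=Q[w]$.

\textit{Step 1: Reduction to $\Delta w$.} Since $\p_\nu w=0$,
\[
\int_\Omega\frac{|\nabla w|^6}{(w+\eps)^3}=\frac12\int_\Omega\frac{\Div(|\nabla w|^4\nabla w)}{(w+\eps)^2}\le C\int_\Omega\frac{|\nabla w|^4}{(w+\eps)^2}\,|D^2w| .
\]
H\"older's inequality and the limit $\eps\to0$ give the Lions-Villani inequality $\|Q\|_3\le C\|D^2w\|_3$. With the Calder\'on-Zygmund estimate for the Neumann problem, we get
\begin{equation}\label{CZ}
\|Q\|_3+\|D^2w\|_3+\|\nabla w\|_3\le C\|\Delta w\|_3 .
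\end{equation}

\textit{Step 2: Estimate of $\Delta w$.} The dissipation carries the weight $n$, which can be much smaller than $w$. For this reason we truncate $\Delta w$ and set
\[
y=\min\Big(\Delta w,\ \frac12\Big(p+\frac w\sigma\Big)\Big)\in H^1\cap L^\infty .
\]
From $0\le n=w+\sigma p-\sigma\Delta w$ we get $\Delta w\le p+w/\sigma$. Therefore $y$ has the sign of $\Delta w$, and $\frac12|\Delta w|\le|y|\le|\Delta w|$.

On the set where $\Delta w<\frac12(p+w/\sigma)$, we have $n\ge w/2$ and $\nabla y=\nabla p-\nabla\mu$. Almost everywhere on its complement, $\nabla y=\frac12(\nabla p+\nabla w/\sigma)$. Since $\nabla w\cdot\nabla p\ge0$, in both cases
\[
-\nabla w\cdot\nabla y\le\sqrt2\,Q^{1/2}\sqrt n\,|\nabla\mu| .
\]
We integrate by parts and use H\"older's inequality with exponents $3$, $6$ and $2$:
\[
\frac14\|\Delta w\|_3^3\le\int_\Omega y|y|\,\Delta w=-2\int_\Omega|y|\,\nabla w\cdot\nabla y\le2\sqrt2\,\|\Delta w\|_3\|Q\|_3^{1/2}D^{1/2}.
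\]
By \eqref{CZ}, it follows that $\|\Delta w\|_3^3\le CD$. This bounds the first two terms of \eqref{Bernis}, and it gives $\int_\Omega|\Delta w|^2Q\le CD$.

\textit{Step 3: Estimate of $p^2Q$.} Let $P=w^{\gamma+1}/(\gamma+1)$, so that $\nabla P=p\nabla w$ and $\Delta P=p\Delta w+\gamma pQ$. Write $\mu_+=p+\rho$ with $\rho=\max(-\Delta w,-p)$. Then $|\rho|\le|\Delta w|$ and $\rho\,\Delta w\le0$, so
\[
\int_\Omega\nabla P\cdot\nabla\mu_+=\gamma\int_\Omega p^2Q-\int_\Omega\rho\,\Delta P\ge\gamma\int_\Omega p^2Q-\gamma\int_\Omega|\Delta w|\,pQ .
\]
Since $n>w$ on $\{\mu>0\}$, the left hand side is at most $\|pQ^{1/2}\|_2D^{1/2}$. Hence
\[
\|pQ^{1/2}\|_2\le D^{1/2}+\|Q^{1/2}\Delta w\|_2\le CD^{1/2}.
\]
The bound on $\mu^2Q$ follows from $\mu=p-\Delta w$.
\end{proof}

\begin{remark}
With $y=\Delta w$, Steps 1 and 2 show that every smooth $w>0$ with $\p_\nu w=0$ satisfies
\[
\int_\Omega|D^2w|^3+\frac{|\nabla w|^6}{w^3}\le C(\Omega)\int_\Omega w|\nabla\Delta w|^2 ,
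\]
in any dimension and without convexity of $\Omega$.
\end{remark}

\begin{proposition}[Bound on the potential]\label{prop:mu}
Fix $r\in(2,3]$ such that $H^1(\Omega)\subset L^r(\Omega)$. Let $m\in(0,1)$ and $\Gamma>1$. For a.e. $t\le T$, if either $\int_\Omega n(t)\le m|\Omega|$ or $\gamma\le\Gamma$, then
\begin{equation}\label{mubound}
\|\mu(t)\|_r^2\le C\,(1+D(t)).
\end{equation}
The constant depends also on $m$ in the first case, and on $\Gamma$ in the second.
\end{proposition}

\begin{proof}
For $b\in(0,1)$, let $\beta(s)=\min\big(1,(s-b)_+/(1-b)\big)$ and $u=\beta(w)\mu_+$. We have $\mu\ge-|\Delta w|$ everywhere, and $\mu\le1+|\Delta w|$ on $\{w\le1\}$. Thus
\begin{equation}\label{mudom}
|\mu|\le u+1+|\Delta w| .
\end{equation}
On $\{u>0\}$ we have $n>w>b$. Therefore
\[
|\nabla u|\le b^{-1/2}\sqrt n\,|\nabla\mu|+(1-b)^{-1}|\mu|\,Q[w]^{1/2},
\]
and \eqref{Bernis} gives $\|\nabla u\|_2^2\le C_bD$.

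In the first case take $b=(1+m)/2$. Then $u$ vanishes on $\{w\le b\}$, a set of measure at least $(1-m/b)|\Omega|$. In the second case take $b=\frac12$. Then $\int_\Omega u\le\int_\Omega p+|\Delta w|\le C_\Gamma+CD^{1/3}$ by \eqref{bounds} and \eqref{Bernis}. In both cases the Poincar\'e inequality gives $\|u\|_{H^1}^2\le C(1+D)$. We conclude with \eqref{mudom} and \eqref{Bernis}.
\end{proof}

\subsection{Compactness}

In this subsection and the next, $\sigma_k\to0$ and $\gamma_k\to\gamma\in(1,\infty]$. We set $Z_k=\sqrt{n_k}\,\nabla\mu_k$ and $p_k=w_k^{\gamma_k}$. Subsequences are not relabeled, and are chosen by a diagonal argument so as to work for all $T$. We often use that the first and second derivatives of a $W^{2,3}$ function vanish a.e. on each of its level sets.

\begin{proposition}\label{prop:compact}
Along a subsequence, \eqref{convn} holds with a limit $n$ satisfying \eqref{reg}. Moreover $Z_k\wto Z$ in $L^2(\Omega_T)$, $G(\mu_k)\wto g$ weakly-$*$ in $L^\infty$, and
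\begin{equation}\label{limeq}
\p_tn=\Div J+ng,\qquad J=\sqrt n\,Z\in L^{3/2}(\Omega_T),\qquad n(0)=n^0 .
\end{equation}
Define a relatively open subset of $[0,\infty)$ by
\[
I=[0,\infty)\ \text{ if }\gamma<\infty,\qquad I=\Big\{t\ge0:\ \int_\Omega n(t)<|\Omega|\Big\}\ \text{ if }\gamma=\infty .
\]
For every compact $K\subset I$ we have $\mu_k\wto\mu$ in $L^2(K\times\Omega)$ and $\mu^2Q[n]\in L^1(K\times\Omega)$. On $I\times\Omega$ we have $\sqrt n\,\nabla\mu=Z\one_{\{n>0\}}$. Finally, let $p=\mu+\Delta n$.
\begin{itemize}
\item If $\gamma<\infty$, then $p=n^\gamma$, $\mu_k\to\mu$ a.e., and $g=G(\mu)$.
\item If $\gamma=\infty$, then $n\le1$, $p\ge0$ and $p(1-n)=0$. On $\{n<1\}$, $\mu_k\to\mu$ a.e. and $g=G(\mu)$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Step 1: The density.} By \eqref{bounds}, the flux $\sqrt{n_k}Z_k$ is bounded in $L^2(0,T;L^{4/3})$, and $n_k$ is bounded in $L^\infty(0,T;L^2)$. By Ascoli's theorem, a subsequence of $n_k$ converges in $C([0,T];(W^{1,4})')$. We also know that $\sup_t\|n_k-w_k\|_2\le C\sqrt{\sigma_k}$ and that $w_k$ is bounded in $L^\infty(0,T;H^1)$. By Ehrling's lemma, $n_k$ and $w_k$ converge to the same limit $n$ in $C([0,T];L^2)$.

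By \eqref{Bernis} and \eqref{CZ}, $w_k$ is bounded in $L^3(0,T;W^{2,3})$. By interpolation it converges in $L^2(0,T;H^1)$. So does $n_k$, because $\sigma_k\nabla\mu_k\to0$ in $L^2(\Omega_T)$. We may assume that $w_k$ and $\nabla w_k$ converge a.e. Then \eqref{reg} follows from weak compactness and Fatou's lemma. Passing to the limit in the equation gives \eqref{limeq}, and $J\in L^{3/2}$ because $\sqrt n\in L^6$. If $\gamma=\infty$, the bound $\int_\Omega w_k^{\gamma_k+1}\le C(\gamma_k+1)$ forces $n\le1$. In particular $n(t)\equiv1$ for $t\notin I$.

\textit{Step 2: The potential.} The masses converge locally uniformly in time. So \eqref{mubound} holds on $K$ with a uniform constant for large $k$, and we may assume that $\mu_k\wto\mu$ and $p_k\wto p=\mu+\Delta n\ge0$ in $L^2(K\times\Omega)$.

If $\gamma<\infty$, then $p_k\to n^\gamma$ a.e. Hence $p=n^\gamma$, and $p^2Q[n]\in L^1$ by \eqref{Bernis} and Fatou's lemma. If $\gamma=\infty$, then $p_k\to0$ a.e. on $\{n<1\}$. Hence $p(1-n)=0$, and consequently $pQ[n]=p\Delta n=0$. In both cases $\mu^2Q[n]\in L^1(K\times\Omega)$.

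Since $n_k\to n$ in $L^2(0,T;H^1)$, we can pass to the limit in
\begin{equation}\label{product}
\nabla(n_k\mu_k)=\sqrt{n_k}\,Z_k+\mu_k\nabla n_k .
\end{equation}
This gives \eqref{defY} with $Y=Z\one_{\{n>0\}}$. Let now $\theta$ be a smooth function which vanishes near $0$ and is constant near $+\infty$. The product rule for $\theta(n)/n\in H^1\cap L^\infty$ and $n\mu\in W^{1,1}$ applies, because all its terms are integrable. It yields
\begin{equation}\label{cutoff}
\nabla(\theta(n)\mu)=\theta(n)\nabla\mu+\theta'(n)\mu\nabla n,\qquad\text{hence}\quad\theta(n)\mu\in L^2(K;H^1).
\end{equation}

\textit{Step 3: Strong convergence of $\Delta w_k$.} We apply Lemma~\ref{lem:chain} to \eqref{limeq}, with $q=3$ and $F=H(\cdot+\eps)$. On $\{n>0\}$ we have $|J\cdot\nabla n|/n\le|Z|\,Q[n]^{1/2}\in L^1$, so we can let $\eps\to0$:
\[
\int_{\Omega_T\cap\{n>0\}}\frac{J\cdot\nabla n}{n}=\int_\Omega H(n^0)-H(n(T))+\int_{\Omega_T}g\,n\log n .
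\]
By Step 1, this is the limit of the right hand side of \eqref{entropy}.

From now on, $\theta$ is a fixed smooth nondecreasing function with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. For a.e. $t\in I$,
\[
\int_\Omega\nabla n\cdot\nabla\big(\theta(n/\eps)\mu\big)=-\int_\Omega\theta(n/\eps)\,\mu\Delta n .
\]
We expand the left hand side by \eqref{cutoff}. The term containing $\theta'$ is bounded by $C|\mu|Q[n]\one_{\{\eps\le n\le2\eps\}}$, so its integral vanishes as $\eps\to0$. Thus $\int_{\{n>0\}}J\cdot\nabla n/n=\int_\Omega|\Delta n|^2-p\Delta n$ for a.e. $t\in I$. For $t\notin I$ we have $\nabla n=0$ and $\Delta n=0$. Altogether,
\[
\limsup_{k\to\infty}\int_{\Omega_T}|\Delta w_k|^2-p_k\Delta w_k\le\int_{\Omega_T}|\Delta n|^2-\int_{I\cap(0,T)}\int_\Omega p\Delta n .
\]
If $\gamma<\infty$, then $p_k\to p$ in $L^{3/2}$ and $\Delta w_k\wto\Delta n$ in $L^3$, so the pressure terms converge. If $\gamma=\infty$, then $p\Delta n=0$, while $-\int_\Omega p_k\Delta w_k\ge0$. In both cases $\limsup\int_{\Omega_T}|\Delta w_k|^2\le\int_{\Omega_T}|\Delta n|^2$.

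Hence $\Delta w_k\to\Delta n$ strongly in $L^2(\Omega_T)$, which completes the proof of \eqref{convn}. Along a subsequence the convergence holds a.e. The remaining claims follow from $\mu_k=p_k-\Delta w_k$ and Step 2.
\end{proof}

\subsection{Energy equality}

We now show that the limit loses no energy at the vacuum or at the constraint. If $0\in I$, a function in $C^1_c(I)$ need not vanish at $t=0$. Integrals $\iint$ are taken over $I\times\Omega$.

\begin{proposition}\label{prop:EE}
For every $\psi\in C_c^1(I)$,
\begin{equation}\label{EEweak}
\iint\psi\,\big(n|\nabla\mu|^2-ng\mu\big)=\int_I\psi'\,\E[n]+\psi(0)\,\E[n^0].
\end{equation}
If $\psi\ge0$, then
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\iint\psi\,\big(|Z_k|^2-n_k\mu_kG(\mu_k)\big)\le\iint\psi\,\big(n|\nabla\mu|^2-ng\mu\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $K\subset I$ be a compact interval. We write $Q=Q[n]$ and
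\[
\delta_hf(t)=f(t+h)-f(t),\qquad \cL(\varphi)=\int_\Omega-J\cdot\nabla\varphi+ng\varphi .
\]
Limits as $h\to0$ and time derivatives are taken in the sense of distributions in the interior of $K$.

\textit{Step 1: Truncation.} For $\eps<\frac12$, let $\chi(s)=\theta(s/\eps)-\theta(\eps s)$ and $a(s)=\int_0^s\chi$. Then $0\le\chi\le1$, and $s|\chi'|+s^2|\chi''|\le C$ uniformly in $\eps$. Below, $\chi$ and its derivatives are evaluated at $n$. Set
\[
u=a(n),\qquad e(t)=\frac12\int_\Omega|\nabla u|^2,\qquad \xi=\chi p-\Delta u=\chi\mu-\chi'|\nabla n|^2 .
\]
We have $\p_\nu u=0$ and $|\Delta u|\le|\Delta n|+CQ\in L^3$. By Proposition~\ref{prop:compact},
\[
R:=Q^{1/2}\big(|\mu|+|D^2n|+Q\big)\in L^2(K\times\Omega).
\]
By \eqref{cutoff}, $|\nabla\xi|+|\chi'\xi\nabla n|\le C_\eps(|Z|+R)$. Hence $\xi$, $\chi\xi_+$ and $\chi\xi_-$ belong to $L^2(K;H^1)$, where $\xi=\xi_+-\xi_-$.

Lemma~\ref{lem:chain} gives $\p_tu=\Div(\chi J)+f$, with $\chi J\in L^2$ and $f=\chi ng-\chi'J\cdot\nabla n\in L^{3/2}$. The averages of $\chi J$ and $f$ between $t$ and $t+h$ converge in these spaces. Therefore
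\begin{equation}\label{steklov}
\frac1h\int_\Omega\zeta\,\delta_hu\longrightarrow\cL(\chi\zeta)\qquad\text{for all }\zeta\in X:=L^2(K;H^1)\cap L^3(K\times\Omega).
\end{equation}
By convexity of the Dirichlet integral, for $h$ of either sign,
\begin{equation}\label{convex}
\delta_he\ge-\int_\Omega\Delta u\;\delta_hu .
\end{equation}

\textit{Step 2: The truncated identity.} Let $B(s)=\int_0^s\chi(\tau)^2\tau^\gamma\,d\tau$ if $\gamma<\infty$, and $B=0$ if $\gamma=\infty$. We claim that
\begin{equation}\label{truncEE}
\frac{d}{dt}\Big(e+\int_\Omega B(n)\Big)=\cL(\chi\xi).
\end{equation}
If $\gamma<\infty$, then $-\Delta u=\xi-\chi n^\gamma\in X$. We divide \eqref{convex} by $h$ and let $h\to0$ from both sides. By \eqref{steklov}, $e'=\cL(-\chi\Delta u)$. Lemma~\ref{lem:chain} gives $\frac d{dt}\int_\Omega B(n)=\cL(\chi^2n^\gamma)$, and the sum is \eqref{truncEE}.

If $\gamma=\infty$, neither $\Delta u$ nor $\xi$ is known to be in $X$, and we use two sign conditions. First, $p\,\delta_hu\le0$, since $u(t)$ takes its largest possible value $a(1)$ where $p(t)>0$. Second, $\delta_hu\ge\chi\,\delta_hn$, since $a$ is convex on $[0,1]$. So \eqref{convex} implies
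\[
\delta_he\ge\int_\Omega\xi\,\delta_hu\ge\int_\Omega\chi\xi_+\,\delta_hn-\int_\Omega\xi_-\,\delta_hu .
\]
Now $J\in L^2$, because $n\le1$. By \eqref{limeq}, the first term on the right, divided by $h$, tends to $\cL(\chi\xi_+)$. Since $p\ge0$, we have $\xi_-\le|\Delta u|$. Thus $\xi_-\in X$, and \eqref{steklov} applies to the second term. Letting $h\to0$ from both sides gives \eqref{truncEE}.

\textit{Step 3: The limit $\eps\to0$.} From $\chi\xi=\chi^2\mu-\chi\chi'|\nabla n|^2$ we compute
\[
J\cdot\nabla(\chi\xi)=\chi^2n|\nabla\mu|^2+J\cdot\Big(2\chi\chi'\mu\nabla n-(\chi\chi')'|\nabla n|^2\nabla n-2\chi\chi'D^2n\,\nabla n\Big).
\]
Let $N_\eps=\{\eps\le n\le2\eps\}\cup\{1/\eps\le n\le2/\eps\}$. The last term is bounded by $C|Z|R\,\one_{N_\eps}$, with $C$ independent of $\eps$. Similarly $|ng\chi\chi'|\,|\nabla n|^2\le C|\nabla n|^2\one_{N_\eps}$. Since $\one_{N_\eps}\to0$ pointwise, dominated convergence in \eqref{truncEE} gives
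\[
\frac d{dt}\E[n]=\int_\Omega-n|\nabla\mu|^2+ng\mu .
\]
So $\E[n(t)]$ agrees a.e. on $K$ with an absolutely continuous function. If $0\in K$, the value of this function at $0$ is at least $\E[n^0]$, by lower semicontinuity. It is at most $\E[n^0]$, because \eqref{energy} gives $\E[n(t)]\le\E[n^0]+Ct$ in the limit. This proves \eqref{EEweak}.

\textit{Step 4: Proof of \eqref{limsup}.} By \eqref{energy}, the integral on the left of \eqref{limsup} equals
\[
\iint\psi'\Big(\frac{|\nabla w_k|^2}2+\frac{w_kp_k}{\gamma_k+1}+\frac{\sigma_k\mu_k^2}2\Big)+\psi(0)\,\E_{\sigma_k,\gamma_k}[n^0].
\]
On the support of $\psi$, $w_k$ and $\nabla w_k$ converge strongly in $L^2$, while $p_k$ and $\mu_k$ converge weakly. So the first term tends to $\int_I\psi'\E[n]$. The upper limit of the second is at most $\psi(0)\E[n^0]$. We conclude with \eqref{EEweak}.
\end{proof}

\subsection{Convergence $\sigma\to0$}

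\begin{proof}[Proof of Theorem~\ref{thm:DCH}]
Here $I=[0,\infty)$ and $g=G(\mu)$. Propositions~\ref{prop:compact} and~\ref{prop:EE} give \eqref{convn}, \eqref{reg}, the equation and \eqref{EE}. It remains to prove the strong convergence of $Z_k$ and $\mu_k$.

Since $n_kG(\mu_k)\to nG(\mu)$ strongly in $L^2(\Omega_T)$, the growth terms in \eqref{limsup} converge. Thus $\limsup\iint\psi|Z_k|^2\le\iint\psi|Z|^2\one_{\{n>0\}}$. As $Z_k\wto Z$, it follows that $Z=0$ on $\{n=0\}$ and that $Z_k\to Z$ in $L^2(\Omega_T)$.

In particular $\|Z_k(t)\|_2^2$ converges in $L^1(0,T)$, and a.e. along a subsequence. By \eqref{mubound}, for a.e. $t$ the sequence $\mu_k(t)$ is bounded in $L^r$ with $r>2$. It converges a.e. in $\Omega$, hence in $L^2(\Omega)$. By \eqref{mubound} again, $\|\mu_k(t)\|_2^2$ is uniformly integrable on $(0,T)$. Vitali's theorem gives $\mu_k\to\mu$ in $L^2(\Omega_T)$.
\end{proof}

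\section{Incompressible limit $\sigma\to0$, $\gamma\to+\infty$}\label{sec:IL}

For a limit density $0\le n\le1$, we define the saturated zone, its test functions and its first eigenvalue by
\begin{gather*}
S(t)=\{x\in\Omega:\ n(t,x)=1\},\qquad V(t)=\{v\in H^1(\Omega):\ v=0\text{ a.e. in }\Omega\setminus S(t)\},\\
\lambda_1(t)=\inf\{\|\nabla v\|_2^2:\ v\in V(t),\ \|v\|_2=1\},
\end{gather*}
with $\inf\emptyset=+\infty$. The set $I$ consists of the times at which $n(t)\not\equiv1$. By the Poincar\'e inequality, $\lambda_1(t)>0$ for $t\in I$.

\begin{thm}[Incompressible limit]\label{thm:IL}
Let $d\ge1$ and assume \eqref{ass}. Let $(n_k,w_k,\mu_k)$ be weak solutions of \eqref{GKS} with $\sigma_k\to0$ and $\gamma_k\to\infty$. Along a subsequence, \eqref{convn} holds, and the limit satisfies \eqref{reg} and $n\le1$. Moreover $\mu_k\wto\mu$ in $L^2_{\rm loc}(I;L^2)$ and $G(\mu_k)\wto g$ weakly-$*$ in $L^\infty$, with the following properties.

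\smallskip
\noindent{\rm(i) Equation.} The pressure $p=\mu+\Delta n$ satisfies $p\ge0$ and $p(1-n)=0$. We have $g=G(\mu)$ a.e. on $\{n<1\}$, and $\sqrt n\,\nabla\mu\in L^2((I\cap(0,T))\times\Omega)$ for all $T$. On $(0,\infty)\times\Omega$,
\begin{equation}\label{ILeq}
\p_tn=\one_I(t)\,\big(\Div(n\nabla\mu)+ng\big),\qquad n(0)=n^0 ,
\end{equation}
and the energy equality \eqref{EEweak} holds.

\smallskip
\noindent{\rm(ii) Complementarity relation.} For a.e. $t\in I$,
\begin{equation}\label{complweak}
\int_{S(t)}\nabla\mu\cdot\nabla v=\int_{S(t)}g\,v\qquad\text{for all }v\in V(t).
\end{equation}

\noindent{\rm(iii) Strong convergence.} If $G$ is nonincreasing on $[0,\infty)$, then $g=G(\mu)$ a.e. in $I\times\Omega$ and
\[
\mu_k\to\mu,\qquad p_k\to p,\qquad\sqrt{n_k}\,\nabla\mu_k\to\sqrt n\,\nabla\mu\qquad\text{strongly in }L^2_{\rm loc}(I;L^2).
\]
More generally, suppose that $s\mapsto G(s)-\lambda s$ is nonincreasing on $[0,\infty)$ for some $\lambda\ge0$. Then the same conclusions hold with $I$ replaced by any relatively open $I'\subset I$ on which $\lambda<\lambda_1(t)$ a.e.
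\end{thm}

Since $\Delta n=0$ a.e. on $\{n=1\}$, we have $p=\mu\one_{\{n=1\}}$. By \eqref{cutoff}, $\mu$ is $H^1$ away from the vacuum. In this weak sense, the pressure at the edge of the saturated zone equals the outer value of $-\Delta n$. This is the boundary condition predicted in~\cite{EPP}.

\subsection{The equation and the complementarity relation}

\begin{proof}[Proof of Theorem~\ref{thm:IL} (i) and (ii)]
In view of Propositions~\ref{prop:compact} and~\ref{prop:EE}, only \eqref{ILeq} and \eqref{complweak} remain to be proved. Since $n\le1$, both $J$ and $ng$ belong to $L^2(0,T;L^2)$. Let $t>0$ be a Lebesgue point of these two $L^2$-valued functions. By \eqref{limeq}, for every $v\in H^1$ the function $s\mapsto\int_\Omega n(s)v$ is differentiable at $t$, with derivative $\int_\Omega-J(t)\cdot\nabla v+(ng)(t)\,v$.

If $v\in V(t)$ and $v\ge0$, then $\int_\Omega n(s)v\le\int_\Omega v=\int_\Omega n(t)v$ for all $s$. So the derivative vanishes. Splitting $v$ into its positive and negative parts, we obtain
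\[
\int_\Omega J(t)\cdot\nabla v=\int_\Omega(ng)(t)\,v\qquad\text{for all }v\in V(t).
\]
For $t\in I$ this is \eqref{complweak}, since $v$ and $\nabla v$ vanish a.e. outside $S(t)$. For $t\notin I$ we have $V(t)=H^1$, so $\Div J+ng=0$ at time $t$. Hence \eqref{limeq} reduces to \eqref{ILeq}.
\end{proof}

\subsection{Strong convergence of the pressure}

In the saturated zone the density no longer determines the pressure, which could therefore oscillate in time. The energy equality rules this out.

\begin{proof}[Proof of Theorem~\ref{thm:IL} (iii)]
It suffices to prove the general statement, since the first one is the case $\lambda=0$, $I'=I$. Fix $0\le\psi\in C^1_c(I')$ with support $K$, and let $Y=\sqrt n\,\nabla\mu$.

\textit{Step 1: An integrated inequality.} Define
\[
\Phi_k(t)=\|Z_k-Y\|_2^2-\int_{S(t)}(\mu_k-\mu)\big(G(\mu_k)-G(\mu)\big).
\]
Since $Z\cdot Y=|Y|^2$, the convergences of Proposition~\ref{prop:compact} give
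\begin{align*}
\iint\psi\,|Z_k-Y|^2&=\iint\psi\,\big(|Z_k|^2-|Y|^2\big)+o(1),\\
\iint\psi\,n\,(\mu_k-\mu)\big(G(\mu_k)-G(\mu)\big)&=\iint\psi\,\big(n_k\mu_kG(\mu_k)-ng\mu\big)+o(1).
\end{align*}
On the left of the second line, the set $\{n<1\}$ contributes $o(1)$, because $G(\mu_k)\to G(\mu)$ in $L^2$ there. Hence \eqref{limsup} becomes
\begin{equation}\label{Phi1}
\limsup_{k\to\infty}\int_K\psi\,\Phi_k\le0 .
\end{equation}
As $G$ is bounded, \eqref{mubound} and Young's inequality give
\begin{equation}\label{Phi2}
\Phi_k(t)\ge\frac12\|Z_k-Y\|_2^2-\ell(t),\qquad \ell=C\big(1+\|Y\|_2+\|\mu\|_2\big)\in L^1(K).
\end{equation}

\textit{Step 2: Analysis at a fixed time.} After extraction, the following hold for a.e. $t\in K$: $n_k(t)\to n(t)$ in $H^1$ and a.e., $\Delta w_k(t)\to\Delta n(t)$ a.e., and $\mu_k(t)\to\mu(t)$ a.e. outside $S(t)$. Fix such a time, at which also $\lambda<\lambda_1(t)$ and the relations already proved for a.e. $t$ are valid. We omit $t$ from the notation.

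Consider any subsequence along which $\Phi_k$ is bounded above. By \eqref{Phi2} and \eqref{mubound}, $Z_k$ is bounded in $L^2(\Omega)$ and $\mu_k$ in $L^r(\Omega)$. By \eqref{product}, $n_k\mu_k$ is bounded in $W^{1,1}(\Omega)$. So along a further subsequence $n_k\mu_k$ converges a.e., and therefore $\mu_k$ converges a.e. on $S$ as well as outside $S$. Since $r>2$, we may assume that
\[
\mu_k\to\mu+v\ \text{ in }L^2(\Omega),\qquad Z_k-Y\wto A\ \text{ in }L^2(\Omega),\qquad\|Z_k-Y\|_2\to\alpha,
\]
with $v=0$ outside $S$.

We pass to the limit in \eqref{product} and subtract \eqref{defY}. As $nv=v$ and $v\nabla n=0$, this gives $\nabla v=\sqrt n\,A$. Hence $v\in V$ and $\|\nabla v\|_2\le\alpha$, so that $\|v\|_2^2\le\alpha^2/\lambda_1$. On $S$ we have $\mu=p\ge0$. We also have $\mu+v\ge0$ there, because $\mu_k\ge-\Delta w_k\to0$ a.e. on $S$. The assumption on $G$ now gives
\[
\lim_k\Phi_k=\alpha^2-\int_Sv\big(G(\mu+v)-G(\mu)\big)\ge\alpha^2-\lambda\|v\|_2^2\ge\Big(1-\frac\lambda{\lambda_1}\Big)\alpha^2 .
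\]
The subsequence was arbitrary, so we have proved two facts.
\begin{itemize}
\item[(a)] $\liminf_k\Phi_k(t)\ge0$.
\item[(b)] Along any subsequence with $\Phi_k(t)\to0$, we have $Z_k(t)\to Y(t)$ and $\mu_k(t)\to\mu(t)$ in $L^2(\Omega)$.
\end{itemize}

\textit{Step 3: Conclusion.} By (a), \eqref{Phi2} and dominated convergence, the negative part of $\Phi_k$ tends to $0$ in $L^1(K)$. With \eqref{Phi1}, this gives $\psi\Phi_k\to0$ in $L^1(K)$, and a.e. along a subsequence. By (b), the functions
\[
\psi(t)\big(\|Z_k-Y\|_2^2+\|\mu_k-\mu\|_2^2\big)
\]
then tend to $0$ a.e. By \eqref{Phi2} and \eqref{mubound}, they are bounded by $C\psi|\Phi_k|$ plus a fixed integrable function. So they tend to $0$ in $L^1(K)$.

The argument applies to every subsequence, so the extractions made in this proof were not needed. Since $\psi$ is arbitrary, $Z_k$ and $\mu_k$ converge strongly in $L^2_{\rm loc}(I';L^2)$. So does $p_k=\mu_k+\Delta w_k$, and $g=G(\mu)$ on $I'\times\Omega$.
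\end{proof}

\subsection{Iterated limits and comments}

\begin{corollary}\label{cor}
Let $(\sigma_j,\gamma_j)\in[0,1]\times(1,\infty]$ tend to $(0,\infty)$. Suppose that each $(n^j,\mu^j)$ is a limit, in $L^2(\Omega_T)$ for all $T$, of weak solutions of \eqref{GKS}, \eqref{ass} whose parameters tend to $(\sigma_j,\gamma_j)$. Then there is a triple $(n,\mu,g)$ given by Theorem~\ref{thm:IL} such that, along a subsequence, $n^j\to n$ in $L^2(\Omega_T)$ and $\mu^j\wto\mu$ in $L^2_{\rm loc}(I;L^2)$. The last convergence is strong wherever {\rm(iii)} applies.
\end{corollary}

\begin{proof}
Choose a weak solution of \eqref{GKS} with $\sigma\le\sigma_j+1/j$ and $1/\gamma\le1/\gamma_j+1/j$, at distance at most $1/j$ from $(n^j,\mu^j)$ in $L^2((0,j)\times\Omega)$. Apply Theorem~\ref{thm:IL} to this sequence.
\end{proof}

With $\sigma_j=0$, this is the incompressible limit for the solutions of the DCH equation given by Theorem~\ref{thm:DCH}. With $\gamma_j=\infty$, it is the vanishing viscosity limit for the incompressible solutions of~\cite[Theorem~3.5]{EPP}. Both orders lead to the same system. We do not claim that its solutions are unique.

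\begin{remark}[The restriction to $I$ is necessary]
Take $n^0\equiv1$ and $G(\mu)=1/(1+\mu^2)$, and consider the solutions which do not depend on $x$. They satisfy $n_k'=n_kG(p_k)$ and $n_k=p_k^{1/\gamma_k}+\sigma_kp_k$, so $p_k$ increases in time. Suppose that $p_k(t)\le M$ along a subsequence, for some $t>0$. Then $e^{tG(M)}\le n_k(t)\le M^{1/\gamma_k}+\sigma_kM\to1$, which is impossible. Hence $p_k(t)\to\infty$ for every $t>0$. On the other hand, $I$ always contains the times at which $e^{t\sup|G|}\int_\Omega n^0<|\Omega|$.
\end{remark}

\begin{remark}[Growth rates which are not monotone]
For $v\in V(t)$ we have $\|v\|_2\le C|S(t)|^{1/2-1/r}\|v\|_{H^1}$, and $|S(t)|\le\int_\Omega n(t)$. Thus $\lambda_1(t)$ is large when the mass is small. So part (iii) applies to every Lipschitz $G$ satisfying \eqref{ass}, as long as the mass stays below a threshold depending on $\Omega$ and on the Lipschitz constant. When $\lambda\ge\lambda_1(t)$, the Dirichlet problem for \eqref{compl} may have several solutions, and our argument does not exclude fast oscillations between them. Parts (i) and (ii) still hold, but whether $g=G(\mu)$ on $\{n=1\}$ in that regime remains open.
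\end{remark}

\appendix
\section{A chain rule}

\begin{lemma}\label{lem:chain}
Let $2\le q<\infty$. Suppose that $0\le n\in L^q(0,T;W^{1,q})$ solves $\p_tn=\Div J+f$ with $J,f\in L^{q/(q-1)}(\Omega_T)$. Then $n\in C([0,T];L^2)$. For every $F\in C^2([0,\infty))$ with $F''$ bounded, every $\varphi\in C^1(\overline\Omega)$ and all $0\le s\le t\le T$,
\[
\int_\Omega\big(F(n(t))-F(n(s))\big)\varphi=\int_s^t\!\!\int_\Omega-J\cdot\nabla\big(F'(n)\varphi\big)+fF'(n)\varphi .
\]
\end{lemma}

\begin{proof}
The continuity is classical, since $\p_tn$ lies in the dual of $L^q(0,T;W^{1,q})$; see~\cite{Lions}. Let $n_\eta$ be a mollification of $n$ in time. For $0<s<t<T$, testing the mollified equation with $F'(n_\eta)\varphi$ gives the identity for $n_\eta$, $J_\eta$ and $f_\eta$. As $\eta\to0$, $F'(n_\eta)\to F'(n)$ in $L^q(s,t;W^{1,q})$ and $n_\eta\to n$ in $C([s,t];L^2)$, while $J_\eta$ and $f_\eta$ converge in $L^{q/(q-1)}$. This gives the identity for $n$. It extends to $s=0$ and $t=T$ by continuity.
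\end{proof}

\end{document}
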